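# Conformal charge and logarithmic corrections of the one-dimensional Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite-size energy of the 1-D Hubbard ring is obtained rigorously for every repulsion $U>0$ and every filling, half-filling included. The conformal charge is exactly $c=1$. On $L$ sites, the spin contribution to the ground-state correction carries the factor $1+3/(8\ln^3L)$, and a spin $S$ costs the energy $(\pi v_sS^2/L)\,(1-1/(2\ln L))$. Nothing is assumed about the distribution of the Bethe roots. The coefficient $3/8$ follows from an exact sum rule for the spin rapidities.

&nbsp;

Ever since Haldane introduced the Luttinger liquid [1], the one-dimensional (1-D) Hubbard model has been its standard lattice example, with separate velocities $v_c$ and $v_s$ for charge and spin. Its Bethe-Ansatz solution is due to Lieb and Wu [2,3]. Conformal invariance ties the velocities to the size dependence of the ground-state energy [4]: on a ring of $L$ sites the leading correction should be $-\pi c(v_c+v_s)/6L$, with conformal charge $c=1$.

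Preuss *et al.* [5] tested this relation with velocities read off from quantum Monte Carlo spectra. They found $c=0.98\pm0.05$ for $U=4$, density $5/6$ and $L=84$. Analytic derivations were given by Woynarovich and Eckle at half-filling [6], and by Woynarovich [7] and Frahm and Korepin [8] for the doped system. These assume that the Bethe roots condense, and they use an Euler-Maclaurin expansion that is uncontrolled at the outermost spin rapidities. For the $\ln^{-3}L$ term that method gave the coefficient $0.3433$ [6], whereas field theory predicts $3/8$ [9]. For the Heisenberg chain, the latter value was confirmed by Klümper from nonlinear integral equations [10].

Rigorous results are more limited. Goldbaum [11] constructed real solutions of the Lieb-Wu equations and obtained their limiting distribution at half-filling. Kozlowski [12] proved finite-size expansions for the XXZ chain, but in the gapless regime only at nonzero magnetization. Luttinger-liquid behavior of the doped Hubbard chain has been established at weak coupling [13]. We know of no proof of even the $1/L$ term for the Hubbard ring.

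In this Letter we prove that term, together with its leading logarithmic correction, at all couplings and fillings. We first identify the ground state with a solution of the Lieb-Wu equations. A maximum principle then controls all spin rapidities, and a contraction estimate controls the charge rapidities. This reduces the energy to the conformal terms plus an interaction between the two edges of the spin distribution. Finally, an exact sum rule fixes the strength of that interaction.

The Hamiltonian, with unit hopping and periodic boundary conditions, is

$$H=-\sum_{i=1}^L\sum_\sigma\left(c^\dagger_{i+1,\sigma}c_{i,\sigma}+h.c.\right)+U\sum_{i=1}^L n_{i\uparrow}n_{i\downarrow}.\tag{0.1}$$

We take closed shells, i.e. $N_\uparrow$ and $N_\downarrow$ odd, as for 70 electrons on 84 sites. We write $N=N_\uparrow+N_\downarrow$, $M=N_\downarrow$, $S=N/2-M$, $n=N/L$ and $\eta=2/U$. The kernels needed are

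$$a_l(\lambda)=\frac{l/2\pi}{\lambda^2+l^2/4},\qquad s(\lambda)=\frac1{2\cosh\pi\lambda},\qquad G=a_1*s,\qquad g(\xi)=\eta G(\eta\xi).\tag{0.2}$$

The first three have Fourier transforms $e^{-l|p|/2}$, $1/(2\cosh\frac p2)$ and $1/(1+e^{|p|})$. The function $G$ is even and positive, with $\int G=\frac12$. At large argument $G=1/(4\pi\lambda^2)+O(\lambda^{-4})$, and this expansion may be differentiated.

The root density $\rho$ and the dressed energy $\kappa$ are defined by

$$\begin{aligned}\rho(k)&=\frac1{2\pi}+\cos k\int_{-Q}^Q g(\sin k-\sin k')\,\rho(k')\,dk',\\ \kappa(k)&=-2\cos k-\mu+\int_{-Q}^Q g(\sin k-\sin k')\cos k'\,\kappa(k')\,dk'.\end{aligned}\tag{0.3}$$

Here $Q\in(0,\pi]$ is uniquely fixed by $\int_{-Q}^Q\rho=n$ [3], and $\mu$ by $\kappa(\pm Q)=0$. The energy density is $e=-2\int_{-Q}^Q\rho\cos k\,dk$, and the velocities are the usual ones [7,8,14]:

$$v_c=\frac{\kappa'(Q)}{2\pi\rho(Q)},\qquad v_s=\frac{\int_{-Q}^Qe^{\pi\eta\sin k}\kappa'(k)\,dk}{2\pi\int_{-Q}^Qe^{\pi\eta\sin k}\rho(k)\,dk}.\tag{0.4}$$

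At half-filling these reduce to $v_c=0$ and $v_s=2I_1(2\pi/U)/I_0(2\pi/U)$.

**Theorem.** *Fix $U>0$, $n_0>0$ and an integer $S\ge0$. Let $E$ be the lowest eigenvalue of (0.1) with odd $N_\uparrow,N_\downarrow$ and $N_\uparrow-N_\downarrow=2S$. As $L\to\infty$, uniformly in $n_0\le n\le1$, one has for $S=0$*

$$E=Le-\frac{\pi}{6L}\left[v_c+v_s\left(1+\frac{3}{8\ln^3L}\right)\right]+O\!\left(\frac{\ln\ln L}{L\ln^4L}\right),\tag{0.5}$$

*and for $S\ge1$*

$$E=Le-\frac{\pi(v_c+v_s)}{6L}+\frac{\pi v_sS^2}{L}\left(1-\frac1{2\ln L}\right)+O\!\left(\frac{\ln\ln L}{L\ln^2L}\right).\tag{0.6}$$

We first relate $E$ to the Lieb-Wu equations. With $x_j=\eta\sin k_j$ and $\theta_l(\lambda)=2\arctan(2\lambda/l)$, they read

$$Lk_j+\sum_{\alpha=1}^M\theta_1(x_j-\lambda_\alpha)=2\pi\Big(j-\frac{N+1}2\Big),\tag{0.7}$$

$$\sum_{j=1}^N\theta_1(\lambda_\alpha-x_j)-\sum_{\beta=1}^M\theta_2(\lambda_\alpha-\lambda_\beta)=2\pi\Big(\alpha-\frac{M+1}2\Big).\tag{0.8}$$

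A real solution is called *ordered* if $k_1<\dots<k_N<k_1+2\pi$ and $\lambda_1<\dots<\lambda_M$. The claim is that $E=-2\sum_j\cos k_j$ for some ordered solution. This statement is Goldbaum's [11], and the method of following an algebraic curve is that of Yang and Yang [15]. We include a proof because one must exclude that the curve starting at $U=\infty$ turns back.

Put $\varphi(\zeta)=\prod_j(\zeta-x_j)$ and $q(\zeta)=\prod_\alpha(\zeta-\lambda_\alpha)$, and define $T$ by

$$T(\zeta)\,q(\zeta)=\varphi(\zeta+\tfrac i2)\,q(\zeta-i)+\varphi(\zeta-\tfrac i2)\,q(\zeta+i).\tag{0.9}$$

By (0.8), the right side vanishes at each $\lambda_\alpha$. Four published facts will be used.

(a) In the configuration basis with all down electrons written first, the lowest state of $H$ is simple and strictly positive for every $U$ [3].

(b) An ordered solution determines a wave function $\psi$, which for $\eta>0$ is either zero or an eigenvector with energy $-2\sum\cos k_j$ [2,14]. Its explicit form [14] is continuous down to $\eta=0$. There it factorizes into the Slater determinant of the $k_j$ and the Bethe vector, with roots $\lambda_\alpha$, of the $N$-site Heisenberg ring [16].

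(c) The lowest state of that ring with $M\le N/2$ reversed spins is simple and obeys Marshall's sign rule. Its energy is given by an ordered solution $\lambda^*$ of (0.8) at $\eta=0$ [15].

(d) The Heisenberg Bethe vector has transfer-matrix eigenvalue $T$. Its scalar product with an off-shell vector with generic parameters $\zeta_\beta$ is a nonzero multiple of $\det[\partial T(\zeta_\beta)/\partial\lambda_\alpha]$. For real roots, its squared norm is a nonzero multiple of the Jacobian of (0.8) [17].

For given $T$, no nonzero polynomial $\tilde q$ of degree below $M$ solves (0.9). Indeed, the ratio of $\tilde q(\zeta+\frac i2)q(\zeta-\frac i2)-q(\zeta+\frac i2)\tilde q(\zeta-\frac i2)$ to $\varphi(\zeta)$ would have period $i$. It decays at infinity since $2M\le N$, so it vanishes. Then $\tilde q/q$ is periodic and decaying too, and $\tilde q=0$.

It follows that $T$ determines $q$, and that the functions $\partial T/\partial\lambda_\alpha$ are linearly independent. By (d), every ordered solution at $\eta=0$ therefore has a nonzero Bethe vector and a nonzero Jacobian.

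Let $P_0$ be the solution at $\eta=0$ with roots $\lambda^*$. Summing (0.8) shows that its momenta are $k_j=2\pi(j-\frac{N+1}2)/L$. Their Slater determinant is a constant times a product of positive sines, and the fermionic sign cancels Marshall's sign. Thus $\psi(P_0)$ is, up to a phase, strictly positive on all configurations without double occupancy. As $\eta\to0$ the positive ground state concentrates on these configurations. Hence the solutions near $P_0$ with $\eta>0$ are not orthogonal to the ground state, and so they represent it.

The ordered solutions with $0\le\eta\le\eta_0$ form a compact set. The $k_j$ are bounded by (0.7). The $\lambda_\alpha$ are bounded because (0.8) gives $|\sum_j\theta_1(\lambda_\alpha-x_j)|\le\pi(N-2)$. Roots with different quantum numbers cannot collide.

After taking sines, (0.7) and (0.8) are real algebraic equations in $\eta,\lambda_\alpha,\cos k_j,\sin k_j$. So $P_0$ is a smooth point of an irreducible real algebraic curve, with local coordinate $\eta$. The real points of the smooth projective model of this curve form circles. We follow the circle through $P_0$ into $\eta>0$. The solution stays ordered, and $\det(H+2\sum\cos k_j)$ vanishes identically because it does so near $P_0$. By (a), $-2\sum\cos k_j$ remains the lowest eigenvalue.

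The circle returns to $P_0$ from $\eta<0$. It must therefore either reach $\eta_0$, or come back to $\eta=0$ at an ordered solution $P_1\ne P_0$. In the second case $\psi(P_1)$ is a nonzero limit of ground states, so its spin factor obeys Marshall's rule and is the Heisenberg ground state. Then $P_1$ and $P_0$ have the same $T$ and hence the same roots, a contradiction. Since $\eta_0$ is arbitrary, the claim follows.

We next consider the spin rapidities of an arbitrary ordered solution. From here on $L$ is large, and constants depend only on $U,S,n_0$. Let $z(\lambda)$ be the left side of (0.8) with $\lambda_\alpha$ replaced by $\lambda$, and put

$$\nu(\lambda)=\#\{\lambda_\alpha<\lambda\}-\frac M2,\quad z_0(\lambda)=2\pi\sum_j\int_0^{\lambda-x_j}\!s,\quad r=z-2\pi\nu,\quad w=z_0-2\pi\nu.$$

The sawtooth $r$ jumps from $\pi$ to $-\pi$ at each root. Also $r(\pm\infty)=\pm2\pi S$ and $w(\pm\infty)=\pm\pi S$. The two sums in $z$ are $z_0+a_2*z_0$ and $2\pi a_2*\nu$, so that

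$$z-z_0=r-w=a_2*w=G*r.\tag{0.10}$$

This is a real form of the nonlinear integral equation of Refs. [18]. We shall not assume that $z$ is monotonic.

Set $X=(\ln L)/\pi$ and $d=\big||\lambda|-X\big|$, and let $\gamma=2$ for $S=0$ and $\gamma=1$ otherwise. We prove three estimates:

$$|r|\le C,\qquad \Big|\int_0^\lambda r\Big|\le Ce^{-\pi d}\ \ (|\lambda|\le X),\qquad |r-2\pi S\,\mathrm{sgn}\,\lambda|\le\frac C{(1+d)^\gamma}\ \ (|\lambda|>X).\tag{0.11}$$

For the first, suppose that $B=\sup|w|$ exceeds $\pi S$. After reflecting the solution if necessary, $\sup w=B$. Since $w$ increases between roots, $B=w(\lambda_\alpha-0)$ for some $\alpha$. By (0.10), the function $f=a_2*(w+B)$ has $f(\lambda_\alpha)=\pi$.

Now $w+B\ge0$, and $a_2(\lambda+y)\le3a_2(\lambda)$ for $|y|\le1$. Hence $f\le3\pi$ on $[\lambda_\alpha,\lambda_\alpha+1]$. At every root in this interval, $w(\lambda_\beta+0)=B-\pi-f(\lambda_\beta)\ge B-4\pi$, so $w\ge B-4\pi$ throughout its interior. As $\int_0^1a_2=\frac14$, we get $\pi\ge\frac14(2B-4\pi)$, i.e. $B\le4\pi$. Thus $w$ and $r$ are bounded.

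For the second estimate, note that $z_0'$ is comparable to $e^{\pi(X-|\lambda|)}$ and $|z_0''|\le\pi z_0'$, while $G'*r$ and $G''*r$ are bounded. For $|\lambda|\le X-C_0$, with $C_0$ large, $1/z'$ and its derivative are therefore $O(e^{-\pi d})$. The functions $b_2=r^2/2-\pi^2/6$ and $b_3=(r^3-\pi^2r)/6$ are bounded and continuous across the roots, and

$$b_2'=rz',\qquad b_3'=b_2z'.\tag{0.12}$$

Integrating $r=b_2'/z'$ by parts gives the estimate in this range. Boundedness of $r$ extends it to $|\lambda|\le X$.

For the third estimate, observe that $w\ge z_0-\pi M\ge\pi S-Ce^{-\pi(\lambda-X)}$ for $\lambda\ge0$. If $\lambda_M=X+d$ with $d$ large, then $-\pi=w(\lambda_M+0)+a_2*w(\lambda_M)\ge-C/d$, which is impossible. The same holds on the left, so all roots lie in $|\lambda|\le X+C$. Consequently $w=\pi S\,\mathrm{sgn}\,\lambda+O(e^{-\pi d})$ for $|\lambda|>X$.

Write $r=r_{\rm in}+h+\tilde r$. Here $r_{\rm in}$ is the restriction to $|\lambda|<X$, while $h=2\pi S\,\mathrm{sgn}\,\lambda$ for $|\lambda|>X$ and $h=0$ otherwise. For $|\lambda|>X$, (0.10) becomes

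$$\tilde r=(w-h/2)+G*r_{\rm in}+(G*h-h/2)+G*\tilde r.$$

The first term is $O(e^{-\pi d})$. The second is $O((1+d)^{-2})$, by partial integration and the second estimate in (0.11). The third is $O(S/(1+d))$. Hence $|\tilde r|\le C(1+d)^{-\gamma}+G*|\tilde r|$.

The function $\omega=(\ell^2+\lambda^2)^{-1}$ satisfies $a_1*\omega\le(1+1/2\ell)\,\omega$ and $\omega(\lambda-y)\le(1+|y|/\ell+y^2/\ell^2)\,\omega(\lambda)$. So $G*\omega\le\frac34\omega$ for a fixed large $\ell$, and by the Schwarz inequality the same holds for $\omega^{1/2}$. The sum of the translates of $\omega^{\gamma/2}$ to $\pm X$ is comparable to $(1+d)^{-\gamma}$. Iterating the inequality for $|\tilde r|$ therefore completes the proof of (0.11).

One more partial integration gives a useful consequence. If $|f|+|f'|\le Ce^{-a|\lambda|}$ on each half-line, then

$$\int fr=O(X/L)\ \ \text{for }a=\pi,\qquad\int fr=O(1/L)\ \ \text{for }a=2\pi.\tag{0.13}$$

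Now we turn to the charge rapidities, where the difficulty is that $\sin k$ is not monotonic. Suppose that a continuous $F\ge0$ on $[-1,1]$ satisfies

$$F(\xi)\le\int_{-\pi}^\pi g(\xi-\sin k)\,[1+\cos k\,F(\sin k)]_+\,dk+\varepsilon_1\tag{0.14}$$

with $\varepsilon_1\ge0$. We claim that, for some $c_0(U)>0$,

$$1+\cos k\,F(\sin k)\ge c_0-2\varepsilon_1.\tag{0.15}$$

This is a stable version of the positivity of $\rho$ shown in Ref. [3].

Let $t(\xi)=(1-\xi^2)^{-1/2}$ for $|\xi|<1$, and $t=0$ otherwise. In terms of the Bessel function $K_0$, for $|\xi|<1$,

$$a_{2y}*t(\xi)=\mathrm{Re}\,[1-(\xi+iy)^2]^{-1/2}=\frac1\pi\int e^{\xi\tau}\cos(y\tau)K_0(|\tau|)\,d\tau.$$

Abel summation of $g=\sum_{l\ge1}(-1)^{l+1}a_{2l/\eta}$ gives

$$t-2g*t=\lim_{\beta\uparrow1}\frac1\pi\int\frac{(1-\beta^2)\,e^{\xi\tau}K_0(|\tau|)}{1+2\beta\cos(\tau/\eta)+\beta^2}\,d\tau\ \ge\ 2\eta\, e^{\pi\eta\xi}K_0(\pi\eta)>0.$$

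Combining the points $k$ and $\pi-k$ turns (0.14) into $F\le g*[2t+(F-t)_+]+\varepsilon_1$. Since $\int g=\frac12$, this yields first $(F-t)_+\le2\varepsilon_1$ and then $F\le2g*t+2\varepsilon_1$. The continuous periodic function $1-2|\cos k|\,(g*t)(\sin k)$ is strictly positive, which proves (0.15).

In (0.3), put $2\pi\rho=1+\cos k\,F(\sin k)$. The equation for $F$ has a positive source and the kernel $g$ on $[-\sin Q,\sin Q]$, so iteration gives a smooth, even $F\ge0$. It obeys (0.14) with $\varepsilon_1=0$, and hence $2\pi\rho\ge c_0$ for all $k$. The same iteration solves for $\kappa+2\cos k$, in which the coefficient of $-\mu$ is at least 1. Thus $\rho$, $\kappa$ and their derivatives are bounded uniformly in $Q$.

For the finite system, let $Ly(k)$ be the left side of (0.7) with $k_j$ replaced by $k$. Its sum is $a_1*(z_0-w)$ evaluated at $\eta\sin k$, and $a_1*w=s*r$. With $\Gamma(\xi)=\int_0^\xi g$ we obtain

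$$y(k)=k+\frac{2\pi}L\sum_j\Gamma(\sin k-\sin k_j)-\frac1L(s*r)(\eta\sin k).\tag{0.16}$$

By (0.13), the last term and each of its derivatives are $O(\varepsilon)$, where $\varepsilon=L^{-2}\ln L$.

Between consecutive roots $y$ grows by $2\pi/L$. For smooth periodic $f\ge0$, therefore, $\frac{2\pi}L\sum_j f(k_j)\le\int_{-\pi}^\pi f\,[y']_+\,dk+O(1/L)$. So $F(\xi)=\frac{2\pi}L\sum_j g(\xi-\sin k_j)$ satisfies (0.14) with $\varepsilon_1=O(1/L)$, and $y'\ge c_0/2$.

Define $Q_\pm$ by $y(Q_\pm)=\pm\pi n$. Since $y$ has bounded derivatives, the midpoint rule in the variable $y$ gives, for smooth $f$,

$$\frac{2\pi}L\sum_jf(k_j)=\int_{Q_-}^{Q_+}fy'\,dk-\frac{\pi^2}{6L^2}\Big[\frac{f'}{y'}\Big]_{Q_-}^{Q_+}+O(L^{-3}).\tag{0.17}$$

We compare $y$ with $y_\infty=2\pi\int_0^k\rho$. Let $\chi$ be a primitive of the indicator function of $[-\pi n,\pi n]+2\pi\mathbb Z$. By (0.16) and (0.17),

$$y(k)=k+\int_{-\pi}^\pi\Gamma(\sin k-\sin k')\,d\chi(y(k'))+O(\varepsilon),$$

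also after differentiation in $k$. The function $y_\infty$ satisfies the same equation without error.

The difference $y-y_\infty$ is a function $\Delta(\sin k)$, and $\chi(y)-\chi(y_\infty)=\vartheta(k)\Delta(\sin k)$ with $0\le\vartheta\le1$. Integrating by parts and again combining $k$ with $\pi-k$, we find

$$\Delta(\xi)=\int_{-1}^1g(\xi-\xi')\,[\vartheta(\arcsin\xi')-\vartheta(\pi-\arcsin\xi')]\,\Delta(\xi')\,d\xi'+O(\varepsilon).$$

The integral operator has norm at most $\frac12$ in the supremum norm. Hence $\Delta=O(\varepsilon)$, and differentiation gives $\Delta'=O(\varepsilon)$. Therefore

$$Q_\pm=\pm Q+O(\varepsilon),\qquad y'=2\pi\rho+O(\varepsilon),\qquad\frac1L\sum_jf(k_j)=\int_{-Q}^Qf\rho\,dk+O(\varepsilon).\tag{0.18}$$

We can now evaluate the energy. The two equations (0.3) imply $e-\mu n=\frac1{2\pi}\int_{-Q}^Q\kappa$. We express $-2\cos k_j-\mu$ through $\kappa$ by (0.3), and eliminate $\cos k\sum_jg(\sin k-\sin k_j)$ with the derivative of (0.16). This gives the exact identity

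$$E-Le=\Big[\sum_j\kappa(k_j)-\frac L{2\pi}\int_{-Q}^Q\kappa y'\,dk\Big]+\frac1{2\pi L}\int v\,z_0'\,r\,d\lambda,\tag{0.19}$$

where

$$v(\lambda)=\frac L{z_0'(\lambda)}\int_{-Q}^Qs(\lambda-\eta\sin k)\,\kappa'(k)\,dk.$$

By (0.17), (0.18) and $\kappa(\pm Q)=0$, the bracket equals $-\pi v_c/6L+O(L^{-2})$.

Since $2\cosh(\pi\lambda)\,s(\lambda-x)=(\cosh\pi x-\tanh\pi\lambda\,\sinh\pi x)^{-1}$, the function $v$ is a smooth function of $\tanh\pi\lambda\in[-1,1]$, uniformly in $L$. Thus $|v'|+|v''|\le Ce^{-2\pi|\lambda|}$. By (0.4) and (0.18), its limits at $\pm\infty$ are $v_\pm=\pm v_s+O(\varepsilon)$.

In the last integral of (0.19) we insert $z_0'=z'-G'*r$. As in the dilogarithm argument of Refs. [18], the first part is a total derivative up to a small remainder. By (0.12),

$$\int vz'r=(v_+-v_-)\Big(2\pi^2S^2-\frac{\pi^2}6\Big)-\int v'b_2.$$

The remainder is $O(1/L)$. To see this, integrate $b_2=b_3'/z'$ by parts on $|\lambda|\le X-C_0$, and use the decay of $v'$ outside.

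In the second part, (0.13) allows us to replace $v$ by $v_\pm$ on the two half-lines, with an error $O(1/L)$. Let $r_\pm$ be the restrictions of $r$ to these half-lines. Since $G'$ is odd,

$$\int_0^\Lambda r\,(G'*r_+)=\int_0^\Lambda\! d\lambda\int_\Lambda^\infty\! d\lambda'\,G'(\lambda-\lambda')\,r(\lambda)r(\lambda')\ \longrightarrow\ r(\infty)^2\int_0^\infty G=\pi^2S^2$$

as $\Lambda\to\infty$. The corresponding term with $r_-$ gives $-\pi^2S^2$. The two mixed terms are $\pm\Xi$, with the absolutely convergent integral

$$\Xi=\iint_{\lambda>0>\lambda'}G'(\lambda-\lambda')\,r(\lambda)\,r(\lambda')\,d\lambda\,d\lambda'.$$

Thus $\int v\,r\,(G'*r)=(v_+-v_-)(\pi^2S^2+\Xi)+O(1/L)$. Collecting terms,

$$E=Le-\frac{\pi(v_c+v_s)}{6L}+\frac{\pi v_sS^2}L-\frac{v_s}{\pi L}\,\Xi+O(L^{-2}).\tag{0.20}$$

All logarithmic corrections are contained in $\Xi$. To estimate it, put $u(\lambda)=e^{-\pi d}$ for $|\lambda|<X$ and $u(\lambda)=1/(1+d)$ for $|\lambda|>X$. For fixed $l\ge1$ and all $b\ge0$,

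$$\int_0^\infty\frac{u(\lambda)\,d\lambda}{(1+\lambda+b)^l}\le C\,\frac{\ln(X+b)}{(X+b)^l}.\tag{0.21}$$

A double integral against $u(\lambda)u(\lambda')$ costs one more logarithm.

Consider first $S\ge1$. Let $m=\int_0^\lambda r$ for $|\lambda|<X$, and $m=0$ outside. Then $r$ is the sum of $h$, two bounded point masses at $\pm X$, the distributional derivative $m'$, and $\tilde r$. By (0.11), $|m|$ and $|\tilde r|$ are at most $Cu$. Since $m(0)=0$, the decomposition holds on each half-line separately. By (0.21), every term of $\Xi$ except the one quadratic in $h$ is $O(X^{-2}\ln X)$. Hence

$$\Xi=4\pi^2S^2\int_{2X}^\infty G+O\Big(\frac{\ln X}{X^2}\Big)=\frac{\pi S^2}{2X}+O\Big(\frac{\ln X}{X^2}\Big).$$

With (0.20), this proves (0.6).

For $S=0$ the function $r$ is integrable, and we set $R_\pm=\int r_\pm$. We keep $m=\int_0^\lambda r$ for $|\lambda|<X$, but now put $m=-\int_\lambda^{\pm\infty}r$ for $\pm\lambda>X$. By (0.11),

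$$r=R_+\delta(\lambda-X)+R_-\delta(\lambda+X)+m',\qquad|R_\pm|\le C,\qquad|m|\le Cu.\tag{0.22}$$

Moving the derivatives onto $G'$ and using (0.21), we obtain

$$\Xi=R_+R_-\,G'(2X)+O(X^{-4}\ln X).\tag{0.23}$$

Finally, we determine $R_\pm$ from an exact sum rule. Since $N=2M$, the rational function

$$W(\zeta)=\frac{\varphi(\zeta)}{q(\zeta+\frac i2)\,q(\zeta-\frac i2)}$$

tends to 1 at infinity. By (0.9), its residues at $\lambda_\alpha\pm\frac i2$ are opposite. This observation also underlies the construction of the second solution of Baxter's equation [19]. It shows that $1-W$ is a linear combination of the functions $a_1(\zeta-\lambda_\alpha)$. Closing the contour in the lower half-plane for each of them gives

$$1-W(\zeta)=\frac1{2\pi}\int\frac{1-W(\lambda)}{(\lambda-\zeta)(\lambda-\zeta+i)}\,d\lambda,\qquad\mathrm{Im}\,\zeta>1.\tag{0.24}$$

We evaluate both sides at $\zeta=iX$.

The function $\ln W(\zeta+\frac i2)$ is analytic in the upper half-plane and is $O(1/\zeta)$ at infinity. Its only boundary singularities are logarithmic. Adding the arguments of its factors shows that its imaginary part on the real axis is $-r/2$. Hence

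$$\ln W(\zeta+\tfrac i2)=\frac1{2\pi}\int\frac{r(\lambda)}{\zeta-\lambda}\,d\lambda,\qquad\mathrm{Im}\,\zeta>0.\tag{0.25}$$

By (0.21) and (0.22), the left side of (0.24) at $\zeta=iX$ is therefore

$$-\frac1{2\pi}\Big[\frac{R_+}{\zeta-X}+\frac{R_-}{\zeta+X}\Big]+O(X^{-2}\ln X).$$

For the right side we need $W$ on the real axis. We apply the Poisson-Jensen formula to the strip $|\mathrm{Im}\,\zeta|<\frac12$, with boundary values taken from (0.25):

$$\ln|W(\lambda)|=\sum_j\ln\Big|\tanh\frac{\pi(\lambda-x_j)}2\Big|+(D*r)(\lambda),\qquad D(\lambda)=\frac1\pi\,\mathrm{P}\!\!\int\frac{s(y)\,dy}{\lambda-y}.$$

The kernel $D$ is smooth, with $D=O(1/\lambda)$ and $D'=O(1/\lambda^2)$. So (0.22) gives $D*r=O(1/(1+d))$.

For $|\lambda|<X$, the sum over $j$ is at most $-e^{\pi d}/C$. For $|\lambda|>X$ it is $O(e^{-\pi d})$, and $W>0$ there because $N$ is even. Thus $1-W$ differs from the indicator function of $[-X,X]$ by at most $Cu$. By (0.21), the right side of (0.24) at $\zeta=iX$ is

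$$\frac1{2\pi}\Big[\frac1{\zeta-X}-\frac1{\zeta+X}\Big]+O(X^{-2}\ln X).$$

The numbers $R_\pm$ are real, so comparing real and imaginary parts determines both:

$$R_\pm=\mp1+O(X^{-1}\ln X).\tag{0.26}$$

Since $G'(2X)=-1/(16\pi X^3)+O(X^{-5})$, (0.23) becomes

$$\Xi=\frac{\pi^2}{16\ln^3L}+O\Big(\frac{\ln\ln L}{\ln^4L}\Big).$$

Inserting this in (0.20) gives (0.5) and completes the proof.

In summary, the relation tested numerically in Ref. [5] holds with $c=1$ exactly, for every $U>0$ and uniformly in the density up to and including half-filling. Its leading correction involves only the spin velocity and has the coefficient $3/8$, independent of coupling and doping. Subtracting (0.5) from (0.6), for $N\equiv2 \pmod 4$ and even $S$, identifies $v_s$ with an actual level spacing of the Hamiltonian. The constants in the error terms have not been evaluated, so the theorem gives no error bar at a particular size such as $L=84$. It concerns energy levels, and leaves the spectral weights undetermined.

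---

[1] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

[2] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).

[3] E. H. Lieb and F. Y. Wu, Physica A **321**, 1 (2003), Secs. 2 and 5.

[4] H. W. J. Blöte, J. L. Cardy and M. P. Nightingale, Phys. Rev. Lett. **56**, 742 (1986); I. Affleck, *ibid.* **56**, 746 (1986).

[5] R. Preuss, A. Muramatsu, W. von der Linden, F. F. Assaad and W. Hanke, *Spectral properties of the one-dimensional Hubbard model*, arXiv preprint (December 1993).

[6] F. Woynarovich and H.-P. Eckle, J. Phys. A **20**, L97 and L443 (1987).

[7] F. Woynarovich, J. Phys. A **22**, 4243 (1989).

[8] H. Frahm and V. E. Korepin, Phys. Rev. B **42**, 10553 (1990).

[9] J. L. Cardy, J. Phys. A **19**, L1093 (1986); I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, *ibid.* **22**, 511 (1989); S. Lukyanov, Nucl. Phys. B **522**, 533 (1998).

[10] A. Klümper, Eur. Phys. J. B **5**, 677 (1998).

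[11] P. S. Goldbaum, Commun. Math. Phys. **258**, 317 (2005).

[12] K. K. Kozlowski, Commun. Math. Phys. **357**, 1009 (2018). See also H. Duminil-Copin, K. K. Kozlowski, D. Krachun, I. Manolescu and T. Tikhonovskaia, arXiv:2012.11675.

[13] V. Mastropietro, arXiv:cond-mat/0502415; G. Benfatto, P. Falco and V. Mastropietro, arXiv:1106.0356.

[14] F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge University Press, 2005).

[15] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 (1966).

[16] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[17] V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982); N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989).

[18] A. Klümper, M. T. Batchelor and P. A. Pearce, J. Phys. A **24**, 3111 (1991); C. Destri and H. J. de Vega, Nucl. Phys. B **438**, 413 (1995).

[19] G. P. Pronko and Yu. G. Stroganov, J. Phys. A **32**, 2333 (1999).
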